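\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref, url}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[left=1in,right=1in,top=1in,bottom=1in,foot=0.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vcdim}{VC-dim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\sign}{sign}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\down}{{\downarrow}}

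\begin{document}
\title[Sample compression schemes for balls in median graphs]{Optimal sample compression schemes for balls in median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Median graphs are the $1$-skeletons of CAT(0) cube complexes. Chalopin, Chepoi, Mc~Inerney, Ratel, and Vax\`es constructed a proper sample compression scheme for balls in median graphs of dimension $2$. They asked whether, in dimension $d$, balls have a scheme of size $O(d)$, and whether their VC-dimension is $O(d)$.

We answer both questions. Every family of balls in a median graph of dimension $d$ has a proper labeled sample compression scheme of size $14d+4$, where the compressed sample is an ordered list, as in their work. The allowed centers and radii can be prescribed arbitrarily. On the other hand, the largest VC-dimension is $\Theta(d\log d)$, and it is attained by grids. Hence the optimal size is $\Theta(d)$ for ordered lists, and $\Theta(d\log d)$ if the order is paid for in bits. It also follows that the balls of the $\ell_1$-norm on $\RR^d$ have VC-dimension $\Theta(d\log d)$. Finally, we show that balls have unbounded VC-dimension in graphs of ample classes of VC-dimension $3$, and in Helly graphs of clique number $3$.
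\end{abstract}

\maketitle

\section{Introduction}

A sample compression scheme, a notion due to Littlestone and Warmuth~\cite{LiWa}, replaces a labeled sample by a few of its elements, from which a set consistent with the whole sample can be recovered. The scheme is proper if the recovered set belongs to the concept class. The sample compression conjecture of Floyd and Warmuth~\cite{FlWa} states that every class of VC-dimension $v$ has a scheme of size $O(v)$. The best general bound is $O(v^2\log^2 v)$, due to Cai et al.~\cite{Cai}. For proper schemes, the worst-case size is $2^{\Theta(v)}$ by results of Chernikov~\cite{Che} and of Hanneke and Shaeiri~\cite{HaSh}. A small proper scheme must therefore use the structure of the class.

Chalopin, Chepoi, Mc~Inerney, Ratel, and Vax\`es~\cite{Balls} initiated the study of proper schemes for balls in graphs. Among other results, they obtained a scheme of size $22$ for median graphs of dimension $2$. Median graphs are a central class of metric graph theory. They include trees, grids, and hypercubes, and they are exactly the $1$-skeletons of CAT(0) cube complexes~\cite{BaCh}. The scheme of~\cite{Balls} first moves the center of the ball into the interval between two sample vertices. As its authors point out, this is impossible in higher dimension. They left the following questions open.
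\begin{enumerate}[(Q1)]
\item Do balls in median graphs of dimension $d$ have schemes of size $O(d)$?
\item Is their VC-dimension $O(d)$?
\item Are there small proper schemes for balls of a fixed radius, even for $d=2$?
\item Do balls in Helly graphs and in bridged graphs have proper schemes of size linear in the clique number?
\end{enumerate}
We settle (Q1), (Q2), (Q3), and the Helly case of (Q4). We do not improve the bound of~\cite{Cai} for arbitrary classes, and the bridged case of (Q4) remains open.

\subsection*{VC-dimension of balls}
Balls in $K_t$-minor-free graphs have VC-dimension less than $t$~\cite{BouTh}. This does not apply to median graphs, since $3$-dimensional grids already have arbitrarily large clique minors. Nor can one reduce to products of trees, since the number of trees needed for an isometric embedding is not bounded in terms of the dimension~\cite{ChHa}. For $d\ge 3$, we know of no earlier bound that depends on $d$ alone.

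The order of growth was unknown even for grids, that is, for the $\ell_1$-norm. In $\RR^d$, Euclidean balls have VC-dimension $d+1$~\cite{Du}, and $\ell_\infty$-balls have VC-dimension $\lfloor(3d+1)/2\rfloor$~\cite{De}. Despres~\cite{De} asked about the other $\ell_p$-norms, and the question is still listed as open in~\cite{Bhu}.

\subsection*{Our results}
Let $G$ be a median graph of dimension $d$. We construct a proper labeled scheme of size $14d+4$ for \emph{every} family of balls of $G$ (Theorem~\ref{thm:median}). As in~\cite{Balls}, the compressed sample is a vector of sample vertices. This answers (Q1) and (Q3) positively. The family of all balls of $G$ has VC-dimension at least $d$, so the size of its scheme is linear in its VC-dimension.

The scheme implies that the VC-dimension is $O(d\log d)$. We prove a matching lower bound for balls of a single radius in a grid (Theorem~\ref{thm:grid}), which answers (Q2) negatively. It follows that our scheme is optimal up to a constant factor, both when the order of the compressed sample is free and when it is paid for in bits. It also follows that $\ell_1$-balls in $\RR^d$ have VC-dimension $\Theta(d\log d)$.

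The construction has two parts. The main one is a structural property of median graphs: given a set $S$ of vertices and a vertex $c$, we use $6d$ vertices of $S$ to describe a region around $c$ on which the distances to all vertices of $S$ are affine functions of $d+1$ common parameters. The second part compresses a system of linear inequalities. On its own, it gives a proper scheme of size $2n$ for every class of sign-rank $n$ (Theorem~\ref{thm:signrank}).

Finally, we show that balls have unbounded VC-dimension in two neighboring classes of graphs: graphs of ample classes of VC-dimension $3$, and Helly graphs of clique number $3$ (Section~\ref{sec:limits}).

\subsection*{Related work}
Moran and Yehudayoff~\cite{MoYe} gave the first scheme whose size depends only on the VC-dimension. Proper schemes of linear size are known for ample classes~\cite{MoWa} and for complexes of oriented matroids~\cite{ChKnPh}. Ben-David and Litman~\cite{BDLi} obtained schemes of linear size for halfspaces and other Dudley classes, but the reconstructed halfspace need not lie in a prescribed subfamily. Bourneuf, Hodor, Micek, and Rambaud~\cite{BHMR} gave proper schemes for balls in graphs of treewidth or cliquewidth $t$, of size $O(t)$ as vectors and $O(t\log t)$ in bits. Both parameters are unbounded on grids.

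We use three known ideas. The halfspaces crossing an interval of a median graph are partitioned into chains as in~\cite{BCGNW}. Lemma~\ref{lem:elim} is a coordinate-free form of the vertical decomposition of hyperplane arrangements, whose cells in $\RR^n$ are defined by at most $2n$ hyperplanes; see Ezra, Har-Peled, Kaplan, and Sharir~\cite{EHKS}. Lemma~\ref{lem:M} locates a branch through its neighbors in a fixed order, in the spirit of the scheme of~\cite{Balls} for balls of a fixed radius in trees.

\section{Definitions}\label{sec:def}

\subsection*{Concept classes and sample compression schemes}
We write $[n]=\{1,\dots,n\}$, and logarithms are in base $2$. A \emph{concept class} is a non-empty family $\C$ of subsets of a finite set $V$. A set $S\subseteq V$ is \emph{shattered} if each of its subsets has the form $C\cap S$ with $C\in\C$. The largest size of a shattered set is $\vcdim(\C)$.

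A \emph{sample} is a pair $X=(X^+,X^-)$ of disjoint subsets of $V$. Its \emph{support} is $X^+\cup X^-$, and we write $X_y=\pm1$ for $y\in X^\pm$. A set $C$ \emph{realizes} $X$ if $X^+\subseteq C$ and $X^-\cap C=\varnothing$. The sample is \emph{realizable} if some $C\in\C$ realizes it.

A \emph{labeled sample compression scheme} (LSCS) of \emph{size} $k$ consists of a compressor $\alpha$ and a reconstructor $\beta$. For each realizable $X$, the compressor returns a vector $\alpha(X)$ with $k$ coordinates. Each coordinate holds either an element of the support with its sign, or the blank symbol $*$, and repetitions are allowed. The set $\beta(\alpha(X))$ must realize $X$. The scheme is \emph{proper} if this set always belongs to $\C$. Both maps may depend on any preprocessing of $\C$. This is the convention used for median graphs in~\cite{Balls}. It is the labeled version of the array schemes of~\cite{BDLi,BHMR}.

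In a second common convention, the compressor returns an unordered subsample and a binary string. We call the largest value of the size of the subsample plus the length of the string the \emph{bit size} of the scheme. An LSCS of size $k$ yields a scheme of bit size at most $k+k\lceil\log(k+1)\rceil$, by recording which element occupies each coordinate.

\subsection*{Graphs}
Graphs are finite and connected, and $\dist$ denotes the shortest-path distance. For an integer $r\ge0$, let $B_r(v)=\{u:\dist(u,v)\le r\}$. The family of all balls of $G$ is $\B(G)$, and the family of those of radius $r$ is $\B_r(G)$.

A graph $G=(V,E)$ is \emph{median} if, for any three vertices, exactly one vertex lies on a shortest path between each two of them. Its \emph{dimension} $d$ is the largest dimension of a hypercube in $G$. For an edge $uv$, the set of vertices closer to $u$ than to $v$ is a \emph{halfspace}, and its complement is a halfspace too. Two halfspaces $h,h'$ \emph{cross} if $h\cap h'$, $h\setminus h'$, $h'\setminus h$, and $V\setminus(h\cup h')$ are all non-empty. We use the following standard facts~\cite{Mu,Sa,BaCh}.
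\begin{enumerate}[(M1)]
\item The distance between two vertices is the number of pairs of complementary halfspaces that separate them.
\item A family of pairwise crossing halfspaces has at most $d$ members.
\item Every hypercube of $G$ is an isometric subgraph.
\end{enumerate}

\section{Classes of bounded sign-rank}\label{sec:signrank}

We start with the linear part of the construction. The reconstructor will not know a system of coordinates, so the next lemma is stated for functions on an arbitrary set.

\begin{lemma}\label{lem:elim}
Let $P$ be a finite linearly ordered set, and let $p\in P$. Let $(g_y)_{y\in S}$ be a finite family of functions $P\to\RR$ that span a vector space of dimension at most $n$, and suppose that $g_y(p)\ge0$ for all $y\in S$. Then there are $a_1,b_1,\dots,a_n,b_n\in S\cup\{*\}$ and a set $Q\subseteq P$ such that:
\begin{enumerate}[(1)]
\item $p\in Q$, and $g_y(q)\ge 0$ for all $y\in S$ and $q\in Q$;
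\item $Q$ is computed by a fixed rule from the ordered set $P$ and the list $g_{a_1},g_{b_1},\dots,g_{a_n},g_{b_n}$, where $g_*=*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $g^1_y=g_y$. For $t=1,\dots,n$, we define $a_t$, $b_t$, and functions $g_y^{t+1}$ with $g_y^{t+1}(p)\ge0$. If all the $g^t_y$ are identically zero, let $a_t=b_t=*$ and $g^{t+1}_y=g^t_y$.

Otherwise, let $q_t$ be the first element of $P$ at which some $g^t_y$ is non-zero. Let $a_t$ minimize $g^t_y(p)/|g^t_y(q_t)|$ among the $y$ with $g^t_y(q_t)>0$, and let $b_t$ minimize the same ratio among the $y$ with $g^t_y(q_t)<0$. If one of these two sets is empty, the corresponding entry is $*$. When $g^t_y(q_t)=0$, set $g^{t+1}_y=g^t_y$. Otherwise, let $x=a_t$ if $g^t_y(q_t)>0$ and $x=b_t$ if $g^t_y(q_t)<0$, and set
\begin{equation}\label{eq:elim}
g^{t+1}_y=g^t_y-\frac{g^t_y(q_t)}{g^t_x(q_t)}\,g^t_x .
\end{equation}
The fraction is positive, and $g^{t+1}_y(p)\ge0$ by the choice of $x$.

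The new functions lie in the span of the old ones, and they all vanish at $q_t$. Thus the dimension of the span drops in every round until it is zero, and $g^{n+1}_y=0$ for all $y$. By~\eqref{eq:elim}, each $g_y$ is a non-negative combination of the functions $g^t_{a_t}$ and $g^t_{b_t}$, where blank entries are omitted. Let $Q$ be the set on which all of these functions are non-negative. Then (1) holds.

For (2), suppose that $g^t_y$ is known for each $y$ in the list. If $a_t=b_t=*$, nothing changes in round $t$. Otherwise, $q_t$ is the first element at which $g^t_{a_t}$ or $g^t_{b_t}$ is non-zero, so~\eqref{eq:elim} gives $g^{t+1}_y$ for each $y$ in the list. By induction, the list determines $Q$.
\end{proof}

A class $\C$ has \emph{sign-rank} at most $n$ if there are vectors $u_C,w_y\in\RR^n$ such that $\langle u_C,w_y\rangle$ is positive for $y\in C$ and negative for $y\notin C$.

\begin{theorem}\label{thm:signrank}
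Every concept class of sign-rank at most $n$ has a proper LSCS of size $2n$.
\end{theorem}

\begin{proof}
Fix an order on $P=\C$, and let $p\in\C$ realize the sample $X$. For $y$ in the support, set $g_y(C)=X_y\langle u_C,w_y\rangle$. The compressor returns the list given by Lemma~\ref{lem:elim}. The reconstructor computes $Q$ and returns any $C\in Q$. The functions $g_y$ never vanish, so they are all positive at $C$. Thus $C$ realizes $X$.
\end{proof}

\section{Median graphs}\label{sec:median}

Let $G=(V,E)$ be a median graph of dimension $d\ge1$, and let $\C\subseteq\B(G)$ be non-empty. Fix a root $o\in V$, and let $\cH$ be the set of halfspaces that do not contain $o$. We order $\cH$ by reverse inclusion: $h\le h'$ if $h\supseteq h'$. A \emph{down-set} is a subset of $\cH$ that is closed under passing to smaller elements, and $\down F$ is the smallest down-set containing $F$. For $v\in V$, the set
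\[
H(v)=\{h\in\cH: v\in h\}
\]
is a down-set. By (M1),
\begin{equation}\label{eq:dist}
\dist(u,v)=|H(u)|+|H(v)|-2\,|H(u)\cap H(v)|.
\end{equation}
Two incomparable members of $H(v)$ cross, since both contain $v$ and neither contains $o$. By (M2),
\begin{equation}\label{eq:width}
\text{every antichain of $H(v)$ has at most $d$ elements.}
\end{equation}
By Dilworth's theorem~\cite{Di}, we can fix, for each $v$, a partition of $H(v)$ into chains $K_1(v),\dots,K_d(v)$, some of which may be empty. We also fix an arbitrary linear order $\prec$ on $\cH$. These data are known to the compressor and to the reconstructor.

We refer to halfspaces in two ways. Let $y\in V$ and $i\in[d]$.
\begin{itemize}
\item For a down-set $D$ and $z\in V$, let $\first_D(y,i,z)$ be the least element of $K_i(y)\setminus D$ that does not contain $z$. Let $\first_D(y,i,*)$ be the least element of $K_i(y)\setminus D$.
\item For $b\in\cH$, let $\last(y,i,b)$ be the greatest element $h$ of $K_i(y)$ such that $b\not\le h$. Let $\last(y,i,*)$ be the greatest element of $K_i(y)$.
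\end{itemize}
These elements will exist whenever we use them.

\subsection*{The region of the center}
Fix a set $S\subseteq V$ and a vertex $c$. Later, $S$ will be the support of the sample, and $c$ the center of a ball realizing it. The \emph{trace} of $h\in\cH$ is $\tr(h)=h\cap S$. Note that $h\le h'$ implies $\tr(h)\supseteq\tr(h')$. In particular,
\[
I=\{h\in H(c):\tr(h)\ne\varnothing\}
\]
is a down-set. We will place $I$ between two down-sets $J$ and $L$ that have short descriptions, and such that only $d$ traces occur in $L\setminus J$.

\begin{lemma}\label{lem:name}
Let $D$ be a down-set, and let $h\in K_i(y)\setminus D$. The least element $f$ of $K_i(y)\setminus D$ with $\tr(f)=\tr(h)$ equals $\first_D(y,i,z)$ for some $z\in S\cup\{*\}$.
\end{lemma}

\begin{proof}
If $f$ is the least element of $K_i(y)\setminus D$, take $z=*$. Otherwise, let $g$ be its predecessor in this chain. Then $\tr(g)\supsetneq\tr(f)$, and we take $z\in\tr(g)\setminus\tr(f)$. All elements of the chain up to $g$ contain $z$, while $f$ does not.
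\end{proof}

The next lemma is the key step. The set $I$ may have arbitrarily many traces, but all except $d$ of them disappear once we remove the down-set of at most $d$ well-chosen halfspaces.

\begin{lemma}\label{lem:J}
There are $k\le d$ and $f_1,\dots,f_k\in I$ with the following properties, where $J_t=\down\{f_1,\dots,f_t\}$ and $A_t=\tr(f_t)$:
\begin{enumerate}[(1)]
\item $f_t=\first_{J_{t-1}}(y,i,z)$ for some $y\in S$, $i\in[d]$, and $z\in S\cup\{*\}$ depending on $t$;
\item every element of $I\setminus J_k$ has one of the traces $A_1,\dots,A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $J_0=\varnothing$, and suppose that $f_1,\dots,f_{t-1}$ have been chosen. Consider the traces of elements of $I\setminus J_{t-1}$ that differ from $A_1,\dots,A_{t-1}$. If there are none, stop; then (2) holds with $k=t-1$.

Otherwise, let $A_t$ be one of these traces that is minimal under inclusion. Choose $h\in I\setminus J_{t-1}$ with $\tr(h)=A_t$, and choose $y\in A_t$. Then $h\in K_i(y)$ for some $i$. Let $f_t$ be the least element of $K_i(y)\setminus J_{t-1}$ with trace $A_t$. Since $f_t\le h$, we have $f_t\in I$. Property (1) follows from Lemma~\ref{lem:name}.

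It remains to bound the number of steps. Let $s<t$. Since $f_s\in J_{t-1}$ and $f_t\notin J_{t-1}$, we have $f_t\not\le f_s$. Suppose that $f_s\le f_t$. Then $A_t\subsetneq A_s$. Moreover, $f_t\in I\setminus J_{s-1}$, and its trace differs from $A_1,\dots,A_{s-1}$. So $A_t$ was available at step $s$, which contradicts the minimality of $A_s$. Thus the $f_t$ form an antichain of $H(c)$, and there are at most $d$ of them by~\eqref{eq:width}.
\end{proof}

Set $J=J_k$ and $\cA=\{A_1,\dots,A_k\}$. Note that $J\subseteq I$.

\begin{lemma}\label{lem:L}
There are $\ell\le d$ and $e_1,\dots,e_\ell\in\cH$ with the following properties, where $L=J\cup\down\{e_1,\dots,e_\ell\}$:
\begin{enumerate}[(1)]
\item each $e_t$ has the form $\last(y,i,*)$ or $\last\bigl(y,i,\first_J(y,j,z)\bigr)$, with $y\in S$, $i,j\in[d]$, and $z\in S\cup\{*\}$;
\item $I\subseteq L$, and every element of $L\setminus J$ has its trace in $\cA$.
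\end{enumerate}
\end{lemma}

\begin{proof}
Call $h\in\cH$ \emph{good} if every $g\le h$ with $g\notin J$ has its trace in $\cA$. The good halfspaces form a down-set, and this down-set contains $I$ by Lemma~\ref{lem:J}. By~\eqref{eq:width}, $I$ has at most $d$ maximal elements. For each maximal element $m$, choose $y\in\tr(m)$ and $i$ with $m\in K_i(y)$, and let $e$ be the greatest good element of $K_i(y)$. Then $m\le e$. Let $e_1,\dots,e_\ell$ be the halfspaces obtained in this way. They are good and their down-set contains $I$, which proves (2).

We check (1) for such a halfspace $e$. If $e$ is the greatest element of $K_i(y)$, then $e=\last(y,i,*)$. Otherwise, its successor $e'$ in the chain is not good. So there is $b\le e'$ with $b\notin J$ and $\tr(b)\notin\cA$. As $H(y)$ is a down-set, $b\in K_j(y)$ for some $j$. Replace $b$ by the least element of $K_j(y)\setminus J$ with the same trace. This preserves the three properties of $b$, and now $b=\first_J(y,j,z)$ by Lemma~\ref{lem:name}. Since $e$ is good, $b\not\le e$. On the other hand, $b\le e'$. Hence $e=\last(y,i,b)$.
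\end{proof}

It remains to deal with the halfspaces of $H(c)$ that miss $S$. These occur when $c$ lies outside the convex hull of $S$. We cannot simply move $c$ into the hull, since the resulting ball need not belong to $\C$. Let
\[
Z=\{\first_L(y,i,*):\ y\in S,\ i\in[d],\ K_i(y)\not\subseteq L\}.
\]
A \emph{gap} is a possibly empty open interval of $(\cH,\prec)$ whose ends are consecutive elements of $Z\cup\{-\infty,+\infty\}$. Each end of a gap is described by a pair $(y,i)\in S\times[d]$, or by $(*,*)$ if it is infinite.

\begin{lemma}\label{lem:M}
There are $d$ gaps, not necessarily distinct, whose union $M$ has the following properties:
\begin{enumerate}[(1)]
\item all minimal elements of $H(c)\setminus L$ lie in $M$;
\item if $v\in V$ and all minimal elements of $H(v)\setminus L$ lie in $M$, then every element of $H(v)\setminus L$ has an empty trace.
\end{enumerate}
\end{lemma}

\begin{proof}
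Here minimality refers to $\le$. The set $H(c)\setminus L$ has at most $d$ minimal elements. Their traces are empty because $I\subseteq L$. The elements of $Z$ have non-empty traces, so each of these minimal elements lies in a gap. Take these gaps, and add arbitrary gaps if fewer than $d$ have been taken. This gives (1).

For (2), suppose that some $h\in H(v)\setminus L$ contains a vertex $y\in S$. Let $g\le h$ be a minimal element of $H(v)\setminus L$. Then $g\in H(y)$, say $g\in K_i(y)$. Every halfspace strictly below $g$ lies in $H(v)$, and hence in $L$. Thus $g=\first_L(y,i,*)\in Z$. This contradicts $g\in M$, since gaps are disjoint from $Z$.
\end{proof}

We define the \emph{region} of $c$ by
\begin{equation}\label{eq:W}
W=\{v\in V:\ J\subseteq H(v),\text{ and all minimal elements of }H(v)\setminus L\text{ lie in }M\}.
\end{equation}
It depends on $S$ only through the descriptions of $J$, $L$, and $M$.

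\begin{lemma}\label{lem:rank}
We have $c\in W$. Moreover, there are functions $\varphi_1,\dots,\varphi_k:W\to\ZZ$ and integers $\gamma_y$, for $y\in S$, such that
\[
\dist(v,y)=|H(v)|+\gamma_y-2\sum_{t:\,y\in A_t}\varphi_t(v)\qquad\text{for all }v\in W\text{ and }y\in S.
\]
\end{lemma}

\begin{proof}
The first assertion follows from $J\subseteq I$ and Lemma~\ref{lem:M}(1). Let $\varphi_t(v)$ be the number of elements of $H(v)\setminus J$ with trace $A_t$. Fix $v\in W$ and $y\in S$. An element of $(H(v)\cap H(y))\setminus J$ has a non-empty trace. It therefore lies in $L$ by Lemma~\ref{lem:M}(2), and its trace is in $\cA$ by Lemma~\ref{lem:L}(2). Since $J\subseteq H(v)$ and the sets $A_t$ are distinct,
\[
|H(v)\cap H(y)|=|J\cap H(y)|+\sum_{t:\,y\in A_t}\varphi_t(v).
\]
The formula follows from~\eqref{eq:dist}, with $\gamma_y=|H(y)|-2|J\cap H(y)|$.
\end{proof}

\subsection*{The compressor $\alpha(X)$}
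Let $P_0$ be the set of pairs $(v,r)$ with $v\in V$, $0\le r\le|V|$, and $B_r(v)\in\C$. We fix a linear order on $P_0$ during the preprocessing. Let $X$ be a realizable sample with support $S$. The vector $\alpha(X)$ consists of five blocks $\alpha_1(X),\dots,\alpha_5(X)$, of lengths $d$, $3d$, $4d$, $4d$, and $2d+4$. Unused coordinates hold $*$.

If $|S|<d$, the compressor writes the whole sample in $\alpha_1(X)$ and leaves the other blocks blank. Otherwise, it chooses $(c,r_0)\in P_0$ such that $B_{r_0}(c)$ realizes $X$, applies Lemmas~\ref{lem:J}--\ref{lem:M} to $S$ and $c$, and fills the blocks as follows.
\begin{enumerate}[(C1)]
\item The block $\alpha_1(X)$ lists $d$ distinct vertices $s_1,\dots,s_d$ of $S$. In the next three blocks, an index $i\in[d]$ is written as the vertex $s_i$.
\item The block $\alpha_2(X)$ lists the triples $(y,i,z)$ that describe $f_1,\dots,f_k$, in this order.
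\item The block $\alpha_3(X)$ lists the quadruples $(y,i,j,z)$ that describe $e_1,\dots,e_\ell$. The halfspace $\last(y,i,*)$ is written as $(y,i,*,*)$.
\item The block $\alpha_4(X)$ lists the pairs that describe the two ends of each of the $d$ gaps.
\item Let $P=\{(v,r)\in P_0:v\in W\}$. For $y\in S$, define $g_y:P\to\RR$ by
\begin{equation}\label{eq:g}
g_y(v,r)=X_y\cdot\bigl(r+\tfrac12-\dist(v,y)\bigr).
\end{equation}
The block $\alpha_5(X)$ is the list given by Lemma~\ref{lem:elim} for these functions, with $p=(c,r_0)$ and $n=d+2$.
\end{enumerate}

\subsection*{The reconstructor $\beta(Y)$}
Let $Y=(Y_1,\dots,Y_5)$ be a vector produced by the compressor. If $Y_1$ contains a blank, then $\beta(Y)$ is any member of $\C$ that realizes the sample listed in $Y_1$. Otherwise, the reconstructor proceeds as follows.
\begin{enumerate}[(R1)]
\item Using $Y_1$, it decodes the indices in $Y_2$, $Y_3$, and $Y_4$.
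\item Using $Y_2$, it computes $f_1,J_1,\dots,f_k,J_k$ one after the other, and so obtains $J$.
\item Using $Y_3$ and $J$, it computes $e_1,\dots,e_\ell$ and $L$.
\item Using $Y_4$ and $L$, it computes $M$. It then computes $W$ by~\eqref{eq:W}, and the set $P$.
\item It computes $g_y$ by~\eqref{eq:g} for each signed vertex $y$ of $Y_5$, and then the set $Q$ of Lemma~\ref{lem:elim}. It returns $B_r(v)$ for any $(v,r)\in Q$.
\end{enumerate}

\begin{theorem}\label{thm:median}
For every median graph $G$ of dimension $d\ge1$ and every non-empty family $\C\subseteq\B(G)$, the pair $(\alpha,\beta)$ is a proper LSCS of size $14d+4$ for $\C$.
\end{theorem}

\begin{proof}
The lengths of the blocks add up to $14d+4$. The block $\alpha_1(X)$ contains a blank exactly when $|S|<d$, and in that case the claim is clear. Assume that $|S|\ge d$.

We first check that Lemma~\ref{lem:elim} applies in (C5). By Lemma~\ref{lem:rank}, $p=(c,r_0)$ belongs to $P$, and each $g_y$ is a linear combination of the $k+2\le d+2$ functions
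\[
1,\qquad r-|H(v)|,\qquad \varphi_1(v),\ \dots,\ \varphi_k(v).
\]
Distances and radii are integers, so $g_y(v,r)\ge0$ if and only if $B_r(v)$ gives $y$ the sign $X_y$. In particular, $g_y(p)\ge0$ for every $y\in S$.

Steps (R1)--(R4) recover the sets $J$, $L$, $M$, and $P$ used by the compressor. By Lemma~\ref{lem:elim}(2), step (R5) recovers $Q$. By Lemma~\ref{lem:elim}(1), $Q$ is non-empty, and $B_r(v)$ realizes $X$ for every $(v,r)\in Q$. Since $Q\subseteq P_0$, this ball belongs to $\C$.
\end{proof}

\begin{corollary}\label{cor:vc}
Every median graph $G$ of dimension $d\ge 1$ satisfies
\[
d\le\vcdim(\B(G))\le(14+o(1))\,d\log d .
\]
In particular, $\B(G)$ has a proper LSCS of size at most $14\vcdim(\B(G))+4$.
\end{corollary}

\begin{proof}
By (M3), $G$ contains an isometric copy of $\{0,1\}^d$. For a non-empty set $A\subseteq[d]$, the ball of radius $|A|-1$ around the indicator vector of $A$ contains the $i$th unit vector if and only if $i\in A$. The ball $B_0(0)$ contains no unit vector. Thus the $d$ unit vectors are shattered.

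If a set of size $m$ is shattered, then its $2^m$ labelings have distinct compressions. So $2^m\le(2m+1)^{14d+4}$, which gives the upper bound.
\end{proof}

\begin{remark}
Since $\C$ is arbitrary, Theorem~\ref{thm:median} also applies to the balls of any metric space that embeds isometrically in $G$ after scaling. Examples are finite subsets of $(\ZZ^d,\ell_1)$, subsets of products of $d$ trees, and the Hamming metric on words of length $d$ over any finite alphabet.
\end{remark}

\section{Grids}\label{sec:grids}

The grid $\{0,\dots,N\}^d$, with $N\ge1$, is a median graph of dimension $d$, and its metric is the $\ell_1$-metric. We show that the upper bound of Corollary~\ref{cor:vc} has the right order for grids. The idea is to let the center encode a permutation, and to let different points read the permutation at different scales.

\begin{lemma}\label{lem:perm}
Let $s\ge1$ and $n=2^s$. There are a set $S\subseteq\ZZ_{\ge0}^{2n+1}$ of $ns$ points and an integer $r$ such that the $\ell_1$-balls of radius $r$ with centers in $\ZZ_{\ge0}^{2n+1}$ cut out at least $n!$ distinct subsets of $S$.
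\end{lemma}

\begin{proof}
We use two coordinates $(A,+)$ and $(A,-)$ for each set $A\subseteq[s]$, and one extra coordinate. Let $R=n3^n$.

For $b\in[n]$ and $j\in[s]$, define a point $y^{b,j}$ as follows. For each $A$, its coordinates $(A,+)$ and $(A,-)$ are $3^b$ and $0$ if $j\in A$, and they are $0$ and $3^b$ if $j\notin A$. Its extra coordinate is $R+(n-2b+2)3^b$, which is non-negative. These $ns$ points are distinct, and they form the set $S$. Their norms are
\[
\|y^{b,j}\|_1=R+2(n-b+1)3^b .
\]

For each bijection $\pi:2^{[s]}\to[n]$, define a center $c^\pi$. Its coordinate $(A,+)$ is $3^{\pi(A)}$, its coordinate $(A,-)$ is $3^{\pi(A)-1}$, and its extra coordinate is $0$. The norm $R'=\|c^\pi\|_1$ does not depend on $\pi$. Set $r=R+R'$.

Fix $\pi$, $b$, and $j$. Let $\Sigma$ be the sum, over all coordinates, of the minimum of the entries of $y^{b,j}$ and $c^\pi$. Since $|u-v|=u+v-2\min\{u,v\}$,
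\[
\|y^{b,j}-c^\pi\|_1=r+2\bigl((n-b+1)3^b-\Sigma\bigr).
\]
A set $A$ contributes $\min\{3^b,3^{\pi(A)}\}$ to $\Sigma$ if $j\in A$, and $\min\{3^b,3^{\pi(A)-1}\}$ if $j\notin A$. Therefore:
\begin{itemize}
\item each of the $n-b$ sets with $\pi(A)>b$ contributes exactly $3^b$;
\item the sets with $\pi(A)<b$ contribute less than $3^b/2$ in total;
\item the set $\pi^{-1}(b)$ contributes $3^b$ if it contains $j$, and $3^b/3$ otherwise.
\end{itemize}
As $\frac12+\frac13<1$, we have $\Sigma\ge(n-b+1)3^b$ if and only if $j\in\pi^{-1}(b)$. In other words,
\[
y^{b,j}\in B_r(c^\pi)\iff j\in\pi^{-1}(b).
\]
Hence $B_r(c^\pi)\cap S$ determines $\pi$.
\end{proof}

\begin{theorem}\label{thm:grid}
For every $d$, there are a $d$-dimensional grid $G$ and a radius $r$ such that
\[
\vcdim(\B_r(G))\ge\bigl(\tfrac18-o(1)\bigr)\,d\log d .
\]
Every LSCS for $\B_r(G)$ or $\B(G)$, proper or not, has size $\Omega(d)$. Every scheme for these classes has bit size $\Omega(d\log d)$.
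\end{theorem}

\begin{proof}
We may assume that $d$ is large. Let $n=2^s$ be the largest power of two with $2n+1\le d$, so that $n>(d-1)/4$. Take a $d$-dimensional grid $G$ that contains the points and centers of Lemma~\ref{lem:perm}, padded with zeros. Let $m=ns$ and $v=\vcdim(\B_r(G))$. If $v<m/2$, then the Sauer--Shelah lemma~\cite{Sau,She} and Hoeffding's inequality give
\[
2^m\mathrm{e}^{-n}=\Bigl(\frac n{\mathrm{e}}\Bigr)^n\le n!\le\sum_{i\le v}\binom mi\le2^m\exp\Bigl(-\frac{2(m/2-v)^2}{m}\Bigr).
\]
So in all cases $v\ge m/2-\sqrt{mn/2}=n\bigl(s/2-\sqrt{s/2}\bigr)$, which is the claimed bound.

The $2^v$ labelings of a shattered set of size $v$ have distinct compressions. For an LSCS of size $k$, this gives $(2v+1)^k\ge2^v$, so $k=\Omega(v/\log v)=\Omega(d)$. For a scheme of bit size $k$, with $1\le k\le v$, it gives
\[
2^v\le\sum_{i\le k}\binom vi2^i\,2^{k-i+1}\le2^{k+1}\Bigl(\frac{\mathrm{e}v}{k}\Bigr)^k,
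\]
so $k=\Omega(v)=\Omega(d\log d)$.
\end{proof}

Theorem~\ref{thm:median} gives size $O(d)$, and hence bit size $O(d\log d)$. Both bounds are thus optimal up to constant factors.

\begin{corollary}
The closed $\ell_1$-balls in $\RR^d$ have VC-dimension $\Theta(d\log d)$. The same holds for the translates of a single $\ell_1$-ball of positive radius.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:grid} by scaling. For the upper bound, consider a finite shattered set and one ball for each of its subsets. Enlarge the balls slightly, so that they cut out the same subsets and no point of the set lies on a boundary. We can then make all coordinates and radii rational by a small perturbation. After scaling and translating, the configuration lies in a grid, and Corollary~\ref{cor:vc} applies.
\end{proof}

\section{Ample classes and Helly graphs}\label{sec:limits}

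\subsection*{Ample classes}
Median graphs are special cases of graphs of ample classes, and an ample class has a proper scheme whose size is its VC-dimension~\cite{MoWa}. One might hope to extend Theorem~\ref{thm:median} to the balls of these graphs, with $d$ the VC-dimension of the ample class. This fails already for $d=3$.

Consider an arrangement of at least three planes in general position in $\RR^3$. Its \emph{region graph} has the regions as vertices, and two regions are adjacent if exactly one plane separates them. The distance between two regions is the number of planes that separate them. The sign vectors of the regions form a maximum class of VC-dimension $3$~\cite{GaWe}, which is in particular ample, and the region graph is the graph of this class.

\begin{proposition}\label{prop:ample}
For every $m\ge1$, there are an arrangement of planes in general position in $\RR^3$ and a radius $r$ such that the region graph $G$ satisfies $\vcdim(\B_r(G))\ge m$.
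\end{proposition}

\begin{proof}
Let $n=2^m$. Let $(\mu_{ij})$ be an $n\times n$ matrix with entries in $\{0,1\}$ whose rows, restricted to the first $m$ columns, run through $\{0,1\}^m$. For $i,j\in[n]$, set $p_i=(i,0,0)$ and $q_j=(0,j,1)$.

For $0\le s<n$, define $u_s\in\{\pm1\}^n$ by $u_s(i)=\sign(i-s-\frac12)$. The vectors $u_{i-1}-u_i$, for $1\le i<n$, and $u_{n-1}+u_0$ are twice the unit vectors. Hence there are integers $a_{st}$ such that
\[
4\mu_{ij}=\sum_{s,t}a_{st}\,u_s(i)\,u_t(j)\qquad\text{for all }i,j\in[n].
\]

The points $p_i$ and the points $q_j$ lie on two skew lines, so an affine function on $\RR^3$ can be prescribed independently on these lines. For each pair $(s,t)$ with $a_{st}\neq0$, take the affine function with values $i-s-\frac12$ at $p_i$ and $-\sign(a_{st})(j-t-\frac12)$ at $q_j$. Take $|a_{st}|$ copies of its zero plane. Perturb all the planes into general position without changing the sides on which the $2n$ points lie. The number of planes separating $p_i$ from $q_j$ is
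\[
\sum_{s,t}\frac{|a_{st}|+a_{st}\,u_s(i)\,u_t(j)}{2}=r+2\mu_{ij},\qquad\text{where }r=\frac12\sum_{s,t}|a_{st}|.
\]
Thus $r$ is an integer, and the balls of radius $r$ around the regions of $p_1,\dots,p_n$ shatter the regions of $q_1,\dots,q_m$.
\end{proof}

\subsection*{Helly graphs}
A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. A simple example answers (Q4) negatively for these graphs.

\begin{proposition}\label{prop:helly}
For every $m\ge1$, there is a Helly graph $G$ of clique number $3$ with $\vcdim(\B_1(G))\ge m$. Hence the size of a scheme for balls in Helly graphs cannot be bounded in terms of the clique number.
\end{proposition}

\begin{proof}
Take the bipartite incidence graph between $[m]$ and $2^{[m]}$, and add a vertex $u$ adjacent to all the others. The clique number is $3$. We have $B_1(A)\cap[m]=A$ for every $A\subseteq[m]$, so $[m]$ is shattered.

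Consider a family of pairwise intersecting balls. If one of them has radius $0$, then its center lies in all the others. Otherwise, they all contain $u$. So the graph is Helly. The last assertion follows from the counting argument in the proof of Theorem~\ref{thm:grid}.
\end{proof}

\section{Perspectives}

The bridged case of (Q4) is still open. Bridged graphs have no system of halfspaces that computes their distances, so Lemmas~\ref{lem:J}--\ref{lem:M} do not carry over. The second half of our construction does not use the graph, however. It would suffice to describe, with a number of sample vertices linear in the clique number, a region on which the sign-rank is linear in the clique number.

For median graphs, two gaps remain. The first is the constant in the largest VC-dimension, which lies between $(\frac18-o(1))\,d\log d$ and $(14+o(1))\,d\log d$. The second concerns bit size. Our bound $O(d\log d)$ is optimal in the worst case, but we do not know whether each median graph $G$ has a scheme of bit size $O(\vcdim(\B(G)))$. Likewise, we do not know whether every class of sign-rank $n$ has a proper scheme of bit size $O(n)$.

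\begin{thebibliography}{99}

\bibitem{BaCh} H.-J. Bandelt and V. Chepoi, \emph{Metric graph theory and geometry: a survey}, Contemp. Math. \textbf{453} (2008), 49--86.

\bibitem{BDLi} S. Ben-David and A. Litman, \emph{Combinatorial variability of Vapnik--Chervonenkis classes with applications to sample compression schemes}, Discrete Appl. Math. \textbf{86} (1998), 3--25.

\bibitem{Bhu} G. Bhusal, D. Do, E. Merkurjev, K. Miller, and S. Wojtowytsch, \emph{VC-dimension of distance-ball classifiers in geometric machine learning}, arXiv:2611.13337, 2026.

\bibitem{BHMR} R. Bourneuf, J. Hodor, P. Micek, and C. Rambaud, \emph{Sample compression schemes for balls in structurally sparse graphs}, arXiv:2604.02949, 2026.

\bibitem{BouTh} N. Bousquet and S. Thomass\'e, \emph{VC-dimension and Erd\H{o}s--P\'osa property}, Discrete Math. \textbf{338} (2015), 2302--2317.

\bibitem{BCGNW} J. Brodzki, S. J. Campbell, E. Guentner, G. A. Niblo, and N. J. Wright, \emph{Property A and CAT(0) cube complexes}, J. Funct. Anal. \textbf{256} (2009), 1408--1431.

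\bibitem{Cai} Y. Cai, V. Gupta, Y. Jiang, C. Liaw, A. Mehta, S. Moran, G. Velegkas, D. Wang, and M. K. Warmuth, \emph{Near-quadratic sample compression for all VC classes}, arXiv:2611.25011, 2026.

\bibitem{Balls} J. Chalopin, V. Chepoi, F. Mc~Inerney, S. Ratel, and Y. Vax\`es, \emph{Sample compression schemes for balls in graphs}, SIAM J. Discrete Math. \textbf{37} (2023), 2585--2616.

\bibitem{ChHa} V. Chepoi and M. F. Hagen, \emph{On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes}, J. Combin. Theory Ser. B \textbf{103} (2013), 428--467.

\bibitem{ChKnPh} V. Chepoi, K. Knauer, and M. Philibert, \emph{Labeled sample compression schemes for complexes of oriented matroids}, arXiv:2110.15168, 2021.

\bibitem{Che} A. Chernikov, \emph{Proper sample compression schemes for VC classes}, arXiv:2611.40502, 2026.

\bibitem{De} C. J. J. Despres, \emph{The Vapnik--Chervonenkis dimension of cubes in $\RR^d$}, arXiv:1412.6612, 2014.

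\bibitem{Di} R. P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. \textbf{51} (1950), 161--166.

\bibitem{Du} R. M. Dudley, \emph{Balls in $\RR^k$ do not cut all subsets of $k+2$ points}, Adv. Math. \textbf{31} (1979), 306--308.

\bibitem{EHKS} E. Ezra, S. Har-Peled, H. Kaplan, and M. Sharir, \emph{Decomposing arrangements of hyperplanes: VC-dimension, combinatorial dimension, and point location}, arXiv:1712.02913, 2017.

\bibitem{FlWa} S. Floyd and M. K. Warmuth, \emph{Sample compression, learnability, and the Vapnik--Chervonenkis dimension}, Machine Learning \textbf{21} (1995), 269--304.

\bibitem{GaWe} B. G\"artner and E. Welzl, \emph{Vapnik--Chervonenkis dimension and (pseudo-)hyperplane arrangements}, Discrete Comput. Geom. \textbf{12} (1994), 399--432.

\bibitem{HaSh} S. Hanneke and A. Shaeiri, \emph{Proper sample compression requires exponential size}, arXiv:2612.44200, 2026.

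\bibitem{LiWa} N. Littlestone and M. K. Warmuth, \emph{Relating data compression and learnability}, unpublished manuscript, 1986.

\bibitem{MoWa} S. Moran and M. K. Warmuth, \emph{Labeled compression schemes for extremal classes}, ALT 2016, 34--49.

\bibitem{MoYe} S. Moran and A. Yehudayoff, \emph{Sample compression schemes for VC classes}, J. ACM \textbf{63} (2016), Art.~21.

\bibitem{Mu} H. M. Mulder, \emph{The interval function of a graph}, Mathematical Centre Tracts 132, Amsterdam, 1980.

\bibitem{Sa} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

\bibitem{Sau} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{She} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

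\end{thebibliography}

\end{document}
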